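\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\gNa}{g_{\mathrm{Na}}}
\newcommand{\gK}{g_{\mathrm{K}}}
\newcommand{\gL}{g_{\mathrm{L}}}
\newcommand{\VNa}{V_{\mathrm{Na}}}
\newcommand{\VK}{V_{\mathrm{K}}}
\newcommand{\VL}{V_{\mathrm{L}}}
\newcommand{\Vrev}{V_{\mathrm{rev}}}
\newcommand{\Vmax}{V_0^{\max}}
\newcommand{\JE}{J_{\mathrm{E}}}
\newcommand{\JCh}{J_{\mathrm{Ch}}}
\newcommand{\Cz}{C^0_{\zeta,\rho}}
\newcommand{\hX}{\widehat{X}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{hypothesis}[theo]{Hypothesis}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of synchronization for mean field networks\\ of Hodgkin-Huxley neurons with channel noise}
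\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a fully connected network of Hodgkin-Huxley neurons with noisy channels and with electrical and chemical synapses. Bossy, Fontbona and Olivero proved two facts about it under strong electrical coupling, both uniform in the number of neurons: the empirical variance decays exponentially down to the noise level, and on moving time windows each neuron stays close to a single noiseless one. We obtain both facts at once from one elementary inequality, in which the network is compared with an arbitrary reference point. The proof is self-contained, the constants are explicit, and the second estimate comes out in a slightly stronger form.
\end{abstract}

\section{Introduction}

In the model of Hodgkin and Huxley \cite{HH} (HH for short), the voltage $V$ of a neuron is driven by sodium, potassium and leak currents. The first two depend on proportions $m,n,h$ of open gates, which in turn relax at voltage dependent rates:
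\[
\dot V=F(V,m,n,h),\qquad \dot x=\rho_x(V)(1-x)-\zeta_x(V)x,\quad x=m,n,h,
\]
where, for a constant input current $I$,
\begin{equation}\label{eq:F}
F(V,m,n,h)=I-\gK n^4(V-\VK)-\gNa m^3h(V-\VNa)-\gL(V-\VL).
\end{equation}
Random opening and closing of the gates can be modeled by adding noise to their equations. For mean field networks of such noisy neurons we refer to Bossy et al.\ \cite{BFT}, where it is proved in particular that the proportions remain in $[0,1]$.

For deterministic neurons, the synchronizing effect of strong electrical coupling is well understood. See Labouriau and Rodrigues \cite{LR} for two HH neurons, Steur et al.\ \cite{STN} for general graphs, and You \cite{You} for a recent result on a reduced model. The mechanism, which appears in general form in Pogromsky \cite{Pog}, is that trajectories are ultimately bounded, the gates contract when the voltage is frozen, and the coupling supplies the missing contraction in the voltage. The resulting one-sided Lipschitz bounds are often called QUAD conditions, see DeLellis et al.\ \cite{DDR}. Their use in mean square for noisy systems is developed in Pham et al.\ \cite{PTS}, and Tabareau et al.\ \cite{TSP} compare a noisy synchronized network with a noiseless unit by way of its empirical mean.

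The result that concerns us is the main theorem of Bossy, Fontbona and Olivero \cite[Theorem 2.3]{BFO}. It covers channel noise and chemical synapses, and it is uniform in the size $N$ of the network. Its proof, in Appendices A--C of \cite{BFO}, has three stages. First the solution is constructed by truncation, with the help of \cite{BFT}, and the voltages are bounded by two successive quadratic estimates. Next the differences between pairs of neurons are estimated, and the rate is found by optimizing over five parameters. Finally the equation of the empirical mean is compared with that of a noiseless neuron, in a separate and longer computation involving the nonlinear averaging errors and Doob's inequality. We do not know of a simpler proof in the literature.

\medskip

In this note we replace the last two stages by a single inequality, Lemma \ref{lem:key}. It says that the mean squared distance from the network to \emph{any} reference point, moving with the velocity of a noiseless neuron, is dissipated up to one error term: the squared gap between the mean voltage and the reference voltage. If the reference is the empirical mean, this term is zero and we get synchronization. If the reference is the noiseless neuron, this term is at most the mean squared distance itself and we get the synchronized dynamics. Neither pairs of neurons nor the drift of the empirical mean have to be estimated. The first stage reduces to a maximum principle.

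The ingredients are classical. The contraction mechanism is the one recalled above, and is also that of \cite{BFO}. The maximum principle is an invariant rectangle argument in the manner of Chueh et al.\ \cite{CCS}. Measuring the quadratic distance from a population to a solution of the limit equation is the idea of relative entropy methods, used for FitzHugh-Nagumo networks by Crevat et al.\ \cite{CFF}. Our contribution is to combine them so that both halves of the theorem become one estimate.

Section \ref{sec:model} contains the model and the theorem, and Section \ref{sec:concl} some final comments. The complete proof occupies the three short Appendix sections.

\section{Model and main result}\label{sec:model}

The state of neuron $i\in\{1,\dots,N\}$ is $X^{(i)}_t=(V^{(i)}_t,m^{(i)}_t,n^{(i)}_t,h^{(i)}_t,y^{(i)}_t)\in\R^5$, where $y^{(i)}$ is its proportion of open synaptic channels. A bar denotes the average over $i$, as in $\bar X_t$, $\bar V_t$, $\bar y_t$, and $|\cdot|$ is the Euclidean norm. The network $X=(X^{(1)},\dots,X^{(N)})$ solves
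\begin{equation}\label{eq:model}
\begin{aligned}
dV^{(i)}_t&=\Big[F(V^{(i)}_t,m^{(i)}_t,n^{(i)}_t,h^{(i)}_t)-\JCh\,\bar y_t\,(V^{(i)}_t-\Vrev)-\JE\,(V^{(i)}_t-\bar V_t)\Big]dt,\\
dx^{(i)}_t&=b_x(V^{(i)}_t,x^{(i)}_t)\,dt+\sigma_x(V^{(i)}_t,x^{(i)}_t)\,dW^{x,i}_t,\qquad x=m,n,h,y,
\end{aligned}
\end{equation}
with $b_x(v,r)=\rho_x(v)(1-r)-\zeta_x(v)r$. The $W^{x,i}$ are independent Brownian motions, independent of $X_0$, and the conductances $\gK,\gNa,\JCh,\JE$ are nonnegative. We make the same assumptions as \cite{BFO}.

\begin{hypothesis}\label{hyp}
~
\begin{enumerate}
\item The rates $\rho_x,\zeta_x:\R\to(0,\infty)$ are locally Lipschitz.
\item $\sigma_x(v,r)=\sigma\sqrt{|\rho_x(v)(1-r)+\zeta_x(v)r|}\,\chi(r)$, where $\sigma\ge0$ and $\chi:\R\to[0,1]$ is Lipschitz and supported in $[0,1]$.
\item Almost surely, $x^{(i)}_0\in[0,1]$ for all $x$ and $i$.
\item $\gL>0$.
\item Almost surely, $\max_i|V^{(i)}_0|\le\Vmax$, for a constant $\Vmax$ independent of $N$.
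\end{enumerate}
\end{hypothesis}

\subsubsection*{Synchronization}

We write the state of one neuron as $z=(v,u)$ with $u=(u_m,u_n,u_h,u_y)$, and we set
\[
f(z,w)=F(v,u_m,u_n,u_h)-\JCh\,w\,(v-\Vrev),\qquad b(z)=\big(b_x(v,u_x)\big)_{x=m,n,h,y}.
\]
Then $G(z)=(f(z,u_y),b(z))$ is the vector field of \eqref{eq:model} when $N=1$ and $\sigma=0$. For $t_1\ge0$, the noiseless neuron $(\hX^{t_1}_t:t\ge t_1)$ is defined by
\[
\frac{d}{dt}\hX^{t_1}_t=G(\hX^{t_1}_t),\qquad \hX^{t_1}_{t_1}=\bar X_{t_1}.
\]
All our constants are read off the box
\[
\B=[-R,R]\times[0,1]^4,\qquad R=V^*+1,\qquad V^*=\max\big\{|\VNa|,\,|\VK|,\,|\Vrev|,\,|\VL+I/\gL|\big\}.
\]
Fix $L$ such that, for $z,z'\in\B$ and $w,w'\in[0,1]$,
\begin{equation}\label{eq:L}
|f(z',w')-f(z,w)|\le L\big(|z'-z|+|w'-w|\big),\qquad |b(z')-b(z)|\le L|z'-z|,
\end{equation}
and put
\begin{gather*}
\lambda^0=\min_x\min_{|v|\le R}(\rho_x+\zeta_x)(v),\qquad
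\Cz=\sum_x\max_{|v|\le R}(\rho_x\vee\zeta_x)(v),\qquad
\JE^0=\lambda^0+\frac{9L^2}{2\lambda^0},\\
K_0=4R^2+4,\qquad K_\delta=2\JE^0e^{2\JE^0\delta},\qquad t_0=\frac{\log(1+\Vmax)}{\gL}.
\end{gather*}
None of these depends on $N$, $\sigma$ or $\JE$, and only $t_0$ depends on the initial data.

\begin{theo}\label{theo:main}
Suppose that Hypothesis \ref{hyp} holds, that $(X^{(1)}_0,\dots,X^{(N)}_0)$ is exchangeable, and that $\JE\ge\JE^0$. Then, for all $i$ and all $t\ge t_1\ge t_0$,
\begin{equation}\label{eq:main}
\E|X^{(i)}_t-\hX^{t_1}_t|^2\le e^{2\JE^0(t-t_1)}\bigg[\E|X^{(i)}_{t_0}-\bar X_{t_0}|^2\,e^{-\lambda^0(t-t_0)}+\sigma^2\frac{\Cz}{\lambda^0}\bigg].
\end{equation}
In particular:
\begin{itemize}
\item[a)] {\bf Synchronization.} For all $t\ge t_0$,
\[
\E|X^{(i)}_t-\bar X_t|^2\le\E|X^{(i)}_{t_0}-\bar X_{t_0}|^2\,e^{-\lambda^0(t-t_0)}+\sigma^2\frac{\Cz}{\lambda^0},
\]
and so $\limsup_{t\to\infty}\E|X^{(i)}_t-\bar X_t|^2\le\sigma^2\Cz/\lambda^0$.
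\item[b)] {\bf Synchronized dynamics.} For all $t_1\ge t_0$ and $\delta\ge0$,
\[
\sup_{t_1\le t\le t_1+\delta}\E|X^{(i)}_t-\hX^{t_1}_t|^2\le K_0\wedge\bigg[\Big(K_0\,e^{-\lambda^0(t_1-t_0)}+\sigma^2\frac{\Cz}{\lambda^0}\Big)(1+\delta K_\delta)\bigg].
\]
\end{itemize}
\end{theo}

\begin{rem}
~
\begin{itemize}
\item[(i)] Part a) is \cite[Theorem 2.3 a)]{BFO}. In \cite[Theorem 2.3 b)]{BFO}, the square bracket of b) contains the additional term $\delta K'_\delta\,\sigma^2\Cz/N$ and is multiplied by $2$. Our bound therefore implies that one, with $K_0'=K_0$ and any $K'_\delta>0$.
\item[(ii)] The constant $K_0$ depends only on parameters of the voltage equation. As in \cite{BFO}, these include $\Vrev$ along with those of \eqref{eq:F}: there $K_0$ involves $\JCh\Vrev$ through the constant $R_{\max}$.
\item[(iii)] Without exchangeability, the proof gives the same bounds with each expectation replaced by its average over $i$.
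\end{itemize}
\end{rem}

\section{Concluding remarks}\label{sec:concl}

The polynomial form of $F$ plays no role in the proof. We use only that the currents are locally Lipschitz and pull the voltage towards fixed reversal potentials, that the leak is positive, and that each gate relaxes at a positive rate when the voltage is frozen.

Like the threshold in \cite{BFO}, $\JE^0$ comes from worst case bounds on a box, and we do not expect it to be sharp. The synchronization that is observed numerically in \cite{BFO} for moderate or purely chemical coupling is outside the reach of this argument. We have also not revisited the propagation of chaos theorem of that paper, which is a separate result, valid for every coupling strength.

\appendix

\section{Basic properties of the model}\label{app:basic}

Besides It\^o's formula, we use one textbook fact \cite[Chapter IV]{IW}. A stochastic differential equation with locally Lipschitz coefficients has a pathwise unique strong solution up to its explosion time, and the law of this solution is determined by the initial law.

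\begin{lem}\label{lem:box}
Under Hypothesis \ref{hyp}, system \eqref{eq:model} has a unique global solution. Almost surely, all the $x^{(i)}_t$ remain in $[0,1]$, and $M_t=\max_i\big(|V^{(i)}_t|-V^*\big)^+$ satisfies $M_t\le M_0e^{-\gL t}$. Consequently $X^{(i)}_t$ and $\bar X_t$ lie in $\B$ for $t\ge t_0$, and $\hX^{t_1}_t$ lies in $\B$ for $t\ge t_1\ge t_0$.
\end{lem}

\begin{proof}
The function $\sigma_x$ is locally Lipschitz on $\R\times[0,1]$, where the expression under the root is positive, and it vanishes for $r\notin(0,1)$. Hence all coefficients are locally Lipschitz, and there is a unique solution up to an explosion time. We argue before that time.

Let $\phi(r)=\operatorname{dist}(r,[0,1])^3$, a $C^2$ function. We have $\phi'\sigma_x=\phi''\sigma_x^2=0$. Also $\phi'b_x\le0$, since $b_x>0$ for $r<0$ and $b_x<0$ for $r>1$. It\^o's formula gives $\phi(x^{(i)}_t)\le\phi(x^{(i)}_0)=0$, that is, $x^{(i)}_t\in[0,1]$.

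The voltage equation can now be written as
\begin{equation}\label{eq:pull}
\dot V^{(i)}=-\gL\big(V^{(i)}-\VL-I/\gL\big)-\sum_{k\in\{\mathrm{K},\mathrm{Na},\mathrm{rev}\}}c^{(i)}_k\,(V^{(i)}-V_k)-\JE(V^{(i)}-\bar V),
\end{equation}
with time dependent coefficients $c^{(i)}_k\ge0$. The path $M$ is the maximum of the $C^1$ functions $0$ and $\pm V^{(i)}-V^*$. It is thus locally Lipschitz, and at almost every $t$ its derivative equals that of any function attaining the maximum. If $V^{(i)}-V^*$ attains it, then $V^{(i)}\ge V^*$ and $V^{(i)}\ge\bar V$, so \eqref{eq:pull} gives $\dot M\le-\gL M$. The case of $-V^{(i)}-V^*$ is symmetric, and the case of $0$ is trivial. Therefore $M_t\le M_0e^{-\gL t}$, and there is no explosion.

For $t\ge t_0$ we get $M_t\le\Vmax e^{-\gL t_0}\le1$, so $X^{(i)}_t\in\B$, and $\bar X_t\in\B$ by convexity. Finally, $\hX^{t_1}$ is a network with $N=1$ and $\sigma=0$ started in $\B$, so the same bounds keep it in $\B$.
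\end{proof}

\section{A dissipation inequality with a free reference point}\label{app:key}

Consider states $z_i=(v_i,u_i)$, $i=1,\dots,N$, with mean $(\bar v,\bar u)$. In this configuration the drift of neuron $i$ in \eqref{eq:model} is
\[
G_i=\big(f(z_i,\bar u_y)-\JE(v_i-\bar v),\ b(z_i)\big).
\]

\begin{lem}\label{lem:key}
Let $\JE\ge\JE^0$. For all $z_1,\dots,z_N\in\B$ and every $z=(v,u)\in\B$,
\begin{equation}\label{eq:key}
\frac2N\sum_{i=1}^N(z_i-z)\cdot\big(G_i-G(z)\big)\le-\frac{\lambda^0}{N}\sum_{i=1}^N|z_i-z|^2+2\JE^0(\bar v-v)^2.
\end{equation}
\end{lem}

\begin{proof}
Let $Q=\frac1N\sum_i|z_i-z|^2$ and $P=\frac1N\sum_i(v_i-v)^2$. Since $|\bar u_y-u_y|\le\sqrt Q$, \eqref{eq:L} gives
\[
(v_i-v)\big(f(z_i,\bar u_y)-f(z,u_y)\big)\le L|v_i-v|\big(|z_i-z|+\sqrt Q\big).
\]
For the channels we insert $b(v,u_i)$. As $b_x(v,\cdot)$ is affine with slope at most $-\lambda^0$,
\[
(u_i-u)\cdot\big(b(z_i)-b(z)\big)\le L|v_i-v|\,|z_i-z|-\lambda^0|u_i-u|^2.
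\]
For the electrical coupling,
\[
\frac1N\sum_i(v_i-v)(v_i-\bar v)=P-(\bar v-v)^2\ge0.
\]
Averaging over $i$, and using the Cauchy-Schwarz inequality and $\JE\ge\JE^0$, we find that half the left side of \eqref{eq:key} is at most
\[
3L\sqrt{PQ}-\lambda^0(Q-P)-\JE^0\big(P-(\bar v-v)^2\big).
\]
By the choice of $\JE^0$ we have $3L\sqrt{PQ}\le\frac{\lambda^0}{2}Q+(\JE^0-\lambda^0)P$, and \eqref{eq:key} follows.
\end{proof}

\section{Synchronization and synchronized dynamics: proof of Theorem \ref{theo:main}}\label{app:proof}

Fix $t_1\ge t_0$. Define a continuous reference path and the mean squared distance to it by
\[
Z_t=\begin{cases}\bar X_t,&t_0\le t\le t_1,\\[2pt] \hX^{t_1}_t,&t\ge t_1,\end{cases}
\qquad\qquad q(t)=\frac1N\sum_{i=1}^N\E|X^{(i)}_t-Z_t|^2.
\]
By Lemma \ref{lem:box}, all these processes stay in $\B$, where the coefficients are bounded and $\sum_x\sigma_x^2\le\sigma^2\Cz$. Let $G_i(t)$ be the drift of $X^{(i)}$ at time $t$. It\^o's formula shows that $q$ is Lipschitz and that, for almost every $t\ge t_0$,
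\begin{equation}\label{eq:ito}
q'(t)\le\frac2N\sum_{i=1}^N\E\Big[(X^{(i)}_t-Z_t)\cdot\big(G_i(t)-G(Z_t)\big)\Big]+\sigma^2\Cz.
\end{equation}
For $t>t_1$ this is immediate, because $\dot Z_t=G(Z_t)$. For $t<t_1$, apply the formula to $\frac1N\sum_i|X^{(i)}_t|^2-|\bar X_t|^2$ and discard the quadratic variation of $\bar X$, which comes with a minus sign. The term $G(Z_t)$ can then be inserted freely, because $\sum_i(X^{(i)}_t-\bar X_t)=0$.

Now use Lemma \ref{lem:key} in \eqref{eq:ito}, with $z_i=X^{(i)}_t$ and $z=Z_t$. The quantity $(\bar v-v)^2$ vanishes for $t<t_1$, and it is always at most $\frac1N\sum_i|z_i-z|^2$. Hence
\[
q'(t)\le\big(-\lambda^0+2\JE^0\mathbf 1_{\{t>t_1\}}\big)\,q(t)+\sigma^2\Cz.
\]
The function $p(t)=e^{-2\JE^0(t-t_1)^+}q(t)$ therefore satisfies $p'\le-\lambda^0p+\sigma^2\Cz$ almost everywhere, and so
\[
q(t)\le e^{2\JE^0(t-t_1)^+}\bigg[q(t_0)\,e^{-\lambda^0(t-t_0)}+\sigma^2\frac{\Cz}{\lambda^0}\bigg],\qquad t\ge t_0.
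\]
By uniqueness in law, exchangeability passes from the initial data to the paths. Since $Z$ is a symmetric function of these paths, $q(t)=\E|X^{(i)}_t-Z_t|^2$ for every $i$. This proves \eqref{eq:main}.

Part a) is the case $t_1=t$ of \eqref{eq:main}. Part b) follows from \eqref{eq:main}, because $e^{2\JE^0\delta}\le1+\delta K_\delta$ and because any two points of $\B$ are at squared distance at most $K_0$. \qed

\begin{thebibliography}{99}

\bibitem{BFT} M.~Bossy, O.~Faugeras and D.~Talay. Clarification and complement to ``Mean-field description and propagation of chaos in networks of Hodgkin-Huxley and FitzHugh-Nagumo neurons''. \emph{J. Math. Neurosci.}, 5, 2015. arXiv:1412.7728.

\bibitem{BFO} M.~Bossy, J.~Fontbona and H.~Olivero. Synchronization of stochastic mean field networks of Hodgkin-Huxley neurons with noisy channels. \emph{J. Math. Biol.}, 78, 2019. Numbering follows arXiv:1803.04379.

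\bibitem{CCS} K.~N. Chueh, C.~C. Conley and J.~A. Smoller. Positively invariant regions for systems of nonlinear diffusion equations. \emph{Indiana Univ. Math. J.}, 26:373--392, 1977.

\bibitem{CFF} J.~Crevat, G.~Faye and F.~Filbet. Rigorous derivation of the nonlocal reaction-diffusion FitzHugh-Nagumo system. \emph{SIAM J. Math. Anal.}, 51:346--373, 2019.

\bibitem{DDR} P.~DeLellis, M.~di Bernardo and G.~Russo. On QUAD, Lipschitz, and contracting vector fields for consensus and synchronization of networks. \emph{IEEE Trans. Circuits Syst. I}, 58:576--583, 2011.

\bibitem{HH} A.~L. Hodgkin and A.~F. Huxley. A quantitative description of membrane current and its application to conduction and excitation in nerve. \emph{J. Physiol.}, 117:500--544, 1952.

\bibitem{IW} N.~Ikeda and S.~Watanabe. \emph{Stochastic Differential Equations and Diffusion Processes}. North-Holland, second edition, 1989.

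\bibitem{LR} I.~S. Labouriau and H.~M. Rodrigues. Synchronization of coupled equations of Hodgkin-Huxley type. \emph{Dyn. Contin. Discrete Impuls. Syst. Ser. A}, 10:463--476, 2003.

\bibitem{PTS} Q.-C. Pham, N.~Tabareau and J.-J. Slotine. A contraction theory approach to stochastic incremental stability. \emph{IEEE Trans. Automat. Control}, 54:816--820, 2009.

\bibitem{Pog} A.~Yu. Pogromsky. Passivity based design of synchronizing systems. \emph{Internat. J. Bifur. Chaos}, 8:295--319, 1998.

\bibitem{STN} E.~Steur, I.~Tyukin and H.~Nijmeijer. Semi-passivity and synchronization of diffusively coupled neuronal oscillators. \emph{Physica D}, 238:2119--2128, 2009. arXiv:0903.3535.

\bibitem{TSP} N.~Tabareau, J.-J. Slotine and Q.-C. Pham. How synchronization protects from noise. \emph{PLoS Comput. Biol.}, 6:e1000637, 2010. arXiv:0801.0011.

\bibitem{You} Y.~You. Global dynamics and synchronization of Hodgkin-Huxley-Wilson neural networks. arXiv:2605.07803, 2026.

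\end{thebibliography}

\end{document}
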